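\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\IET}{\mathrm{IET}}
\newcommand{\bw}{{\,\bowtie}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Non-realizability by counting fixed points]{Non-realizability of interval exchanges with flips, by counting fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interval exchanges with flips form a group when finite subsets of the circle are neglected. Cornulier proved that this group, and even one of its finitely generated subgroups, does not lift to a group of permutations of the circle. We give a short proof: in a lift, the reflection $x\mapsto -x$ would have exactly two fixed points, and also none. The subgroup we use is solvable, and it still does not lift when extra points are added to the circle.

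We also recover Cornulier's general non-realizability criterion under a weaker hypothesis, and give short proofs of his results on lifts of oriented interval exchanges and of abelian groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
An interval exchange with flips has no preferred values at its discontinuities. One may ask whether these values can be chosen, for all such maps at once, compatibly with composition. Without flips, the left-continuous choice works. With flips, Cornulier \cite{Co} showed that no choice does, as an application of his theory of near actions \cite{Cn}. Lacourte \cite{La} then showed that a lift exists modulo even finitely supported permutations, so that the signature gives no obstruction. The purpose of this note is to give a simpler proof of Cornulier's theorem.

\subsection{Set-up}
We keep the notation of \cite{Co}. Write $\bfS=\R/\Z$, and $r_t(x)=x+t$. Throughout, ``almost all'' means ``all but finitely many''.

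The permutations of $\bfS$ that are continuous at almost all points form a group, whose quotient by the finitely supported permutations is denoted by $\PC^\bw$. An element $g\in\PC^\bw$ has one-sided limits $g(x^-),g(x^+)\in\bfS$ at every point $x$, and we call $x$ a discontinuity of $g$ if they differ. The piecewise orientation-preserving elements form the subgroup $\PC^+$, the piecewise isometries form $\IET^\bw$, and $\IET^+=\IET^\bw\cap\PC^+$. The subgroup $\IET^\pm$ is generated by $\IET^+$ and $x\mapsto -x$. For a subgroup $\Lambda$ of $\bfS$, a subscript $\Lambda$ means that the discontinuities lie in $\Lambda$ and that the pieces have the form $x\mapsto\pm x+\lambda$ with $\lambda\in\Lambda$.

\begin{defn}
A {\bf stable realization} of a subgroup $\Gamma\subset\PC^\bw$ is an action $g\mapsto\tilde g$ of $\Gamma$ on a set $\Omega=\bfS\sqcup Y$ such that each $\tilde g$ agrees with $g$ at almost all points of $\bfS$ and fixes almost all points of $Y$. It is a {\bf realization} if $Y$ is empty. The subgroup $\Gamma$ is {\bf (stably) realizable} if it has a (stable) realization.
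\end{defn}

Both properties are inherited by subgroups.

\subsection{Non-realizability results}
Our main objective is the following theorem. Apart from solvability, it is due to Cornulier \cite[Theorems 1.8 and 4.18(1)]{Co}.

\begin{thm}\label{main}
There is a finitely generated solvable subgroup of $\IET^\pm$ that is not realizable, and not even stably realizable. Hence $\IET^\pm$, $\IET^\bw$ and $\PC^\bw$ are not stably realizable.
\end{thm}

The idea is as follows. The map $x\mapsto -x$ is a reflection of the circle, and as such has two fixed points. Now cut the circle at these points and close up each half. The same map exchanges the two resulting circles, and as such has no fixed point. In each picture it normalizes a group of rotations isomorphic to $\Z^2$, and this forces a realization to have the number of fixed points seen in that picture.

Solvability gives a negative answer to all the variants of \cite[Question 1.14]{Co}.

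Cornulier derives his theorem from a general criterion, which we also prove. A {\bf partial rotation} of a nondegenerate proper arc $I$ is the identity outside $I$, and is a rotation of the circle obtained by gluing the ends of $I$. Call $t\in\PC^\bw$ {\bf triangular} if $t^2=1$ and there are three distinct points such that, at each of them, the one-sided limits of $t$ are the other two. Examples are the involutions that reverse each of three arcs partitioning $\bfS$, and those that reverse one of them and exchange the other two, preserving their orientation. These are the triple flips and the 132-flips of \cite{Co}.

\begin{thm}\label{crit}
Suppose that a subgroup $\Gamma\subset\PC^\bw$ contains an irrational rotation, a dense group of partial rotations of some arc, and a triangular element. Then $\Gamma$ is not stably realizable. In particular, $\IET^\pm_\Lambda$ is not stably realizable whenever $\Lambda$ contains an irrational element.
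\end{thm}

In \cite[Theorems 4.7 and 4.18(2)]{Co}, the group of rotations has to be of $\Q$-rank at least $2$, or infinitely generated of $\Q$-rank $1$. Theorem \ref{crit} includes these statements. It also covers infinite virtually cyclic $\Lambda$, and so answers \cite[Question 1.12]{Co} in the negative.

\subsection{Restriction and realizability results}
The same methods give short proofs of the two other theorems in the introduction of \cite{Co}, namely Theorems 1.9 and 1.10 there. In the first, we again weaken the hypothesis on $\Lambda$.

\begin{thm}\label{two}
Suppose that $\IET^+\subset\Gamma\subset\PC^+$, or that $\Gamma=\IET^+_\Lambda$ where $\Lambda$ contains an irrational element. Then every realization of $\Gamma$ is conjugate, by a finitely supported permutation, to the left-continuous one or to the right-continuous one.
\end{thm}

\begin{thm}\label{abel}
Finitely generated abelian subgroups of $\PC^\bw$ are realizable.
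\end{thm}

\subsection{Outline and sources}
The whole proof of Theorem \ref{main} is in \S\ref{prel} and \S\ref{solv}. The complements, \S\ref{small} and \S\ref{ab}, are independent of it and of each other. No result is assumed from the papers cited.

The proof in \cite{Co} has four stages. It straightens the rotations using the rigidity of one-ended groups, constructs elements with small support, deduces that every lift is continuous from one side at each point, and reaches a contradiction with a triple flip. For Theorem \ref{main} we keep only the first stage, for $\Z^2$ (Lemma \ref{rigid}). When $G=A$, that lemma is due to Cornulier, as is the use of connectedness at infinity to prove it; see \cite[Proposition 2.5]{Co} and \cite[Theorem 7.C.1]{Cn}. What is new is to apply it to two groups sharing an involution. Our group is a variant of the lamplighter groups of interval exchanges of Dahmani, Fujiwara and Guirardel \cite[\S 4]{DFG}. In \S\ref{stab}, the idea of using a rotated conjugate comes from \cite[Lemma 4.17]{Co}.

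In \S\ref{small} we follow the last three stages of \cite{Co}, but we dispense with one-endedness and treat the stable case at the same time. Locating points by means of subgroups with small support is a familiar idea from reconstruction theorems \cite{Ru,MB}. In \S\ref{ab} we borrow the doubled circle from \cite[\S 3]{Co}, and replace the classification of near actions used there by a colouring argument. The limits appearing in all these proofs are discrete analogues of the wave operators of scattering theory.

\subsection{Open questions}
Our arguments do not decide the following.

\begin{que}
The group constructed for Theorem \ref{main} has derived length at most $3$. Is there a non-realizable metabelian subgroup of $\PC^\bw$?
\end{que}

\begin{que}
Is $\IET^\pm_\Lambda$ realizable for some infinite torsion group $\Lambda$?
\end{que}

\section{Preliminaries on perturbed actions}\label{prel}

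We shall use two obvious facts. If $X\subset\Omega$, an injection $X\to\Omega$ that fixes almost all points extends to a finitely supported permutation of $\Omega$. A conjugate of a stable realization by a finitely supported permutation is again a stable realization.

\begin{lem}\label{rigid}
Let a group $G$ act on a set $X$, and suppose that a normal subgroup $A\simeq\Z^2$ acts freely. Let $g\mapsto\tilde g$ be an action of $G$ on a set $\Omega\supset X$ such that, for each $g$, we have $\tilde gx=gx$ for almost all $x\in X$. Then there is a finitely supported permutation $\varphi$ of $\Omega$ such that
\[\tilde g\varphi(x)=\varphi(gx)\qquad\text{for all }g\in G,\ x\in X.\]
\end{lem}

\begin{proof}
Let $a,b$ be a basis of $A$, and let $F$ be the finite set of $x\in X$ such that $\tilde ax\neq ax$ or $\tilde bx\neq bx$. For $x\in X$ and $h\in A$, put
\[c_x(h)=\tilde h^{-1}(hx).\]
Then $c_x(ah)=c_x(bh)=c_x(h)$ whenever $hx\notin F$. By freeness, this holds for almost all $h$. The grid $\Z^2$ remains connected when a square is removed, so $c_x$ takes a single value at almost all $h$. Call this value $\varphi(x)$.

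The map $\varphi:X\to\Omega$ is injective, since $x\mapsto c_x(h)$ is injective for each $h$. Given $g$ and $x$, we have $\tilde g(hx)=ghx$ for almost all $h\in A$, and for these $h$ we have $c_{gx}(ghg^{-1})=\tilde gc_x(h)$. Hence $\varphi(gx)=\tilde g\varphi(x)$.

If $\langle a\rangle x$ misses $F$, then $c_x(a^n)=x$ for all $n$, so $\varphi(x)=x$. The same goes for $b$. Thus $\varphi$ fixes every point outside $\langle a\rangle F\cap\langle b\rangle F$. This set is finite, because an $\langle a\rangle$-orbit and a $\langle b\rangle$-orbit have at most one common point. So $\varphi$ extends to a finitely supported permutation.
\end{proof}

\section{Non-realizability of a solvable group of interval exchanges with flips}\label{solv}

\subsection{Two actions on the circle}
Let $A=\Z\sqrt2+\Z\sqrt3\subset\R$ and $G=A\rtimes\{\pm1\}$. Note that $A\cap\frac12\Z=\{0\}$. We define two actions of $G$ on $\bfS$, by giving the images of $t\in A$ and of $-1$. The first is
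\[r_t(x)=x+t,\qquad s(x)=-x.\]
For the second, let $\bfT=\R/\frac12\Z$. Identify each of $[0,\frac12\mathclose[$ and $[\frac12,1\mathclose[$ with $\bfT$ by reduction modulo $\frac12$. This identifies $\bfS$ with $\bfT\times\{\pm1\}$, and we put
\[r'_t(u,e)=(u+t,e),\qquad s'(u,e)=(-u,-e).\]
In both actions, $A$ acts freely by piecewise translations. The permutations $s$ and $s'$ agree outside $\{0,\frac12\}$; these two points are fixed by $s$ and exchanged by $s'$. So $s$ and $s'$ define the same element $\sigma\in\IET^\pm$, while
\begin{equation}\label{count}
s\text{ has two fixed points and }s'\text{ has none.}
\end{equation}

Let $G_1,G_2\subset\IET^\pm$ be the images of $G$ under the two actions, and let
\[\Gamma=\langle G_1,G_2\rangle=\langle r_{\sqrt2},\,r_{\sqrt3},\,r'_{\sqrt2},\,r'_{\sqrt3},\,\sigma\rangle.\]
Modulo $\frac12$, both actions reduce to the action $u\mapsto\pm u+t$ of $G$ on $\bfT$. Hence $\Gamma=LG_1$, where $L$ is the normal subgroup of those $f\in\Gamma$ such that $f(x)\equiv x\pmod{\frac12}$ for almost all $x$. An element of $L$ preserves almost all pairs $\{x,x+\frac12\}$, so $L$ is abelian. Therefore $\Gamma$ is solvable.

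\subsection{Non-realizability}

\begin{prop}\label{nonreal}
The group $\Gamma$ is not realizable.
\end{prop}

\begin{proof}
Consider a realization. By Lemma \ref{rigid} applied to the first action, $\tilde\sigma$ is conjugate to $s$. By the same lemma applied to the second action, $\tilde\sigma$ is conjugate to $s'$. This contradicts (\ref{count}).
\end{proof}

\subsection{Stable non-realizability}\label{stab}

\begin{proof}[Proof of Theorem \ref{main}]
Consider a stable realization of $\Gamma$ on $\bfS\sqcup Y$. By Lemma \ref{rigid}, we may assume after conjugation that $G_1$ acts on $\bfS$ by the first action. In particular $G_1$ preserves $Y$. We claim that $L$ preserves $Y$ too.

Otherwise there are $f\in L$ and $y\in Y$ with $x=\tilde fy\in\bfS$. Since $\tilde r_{\sqrt2}$ is finitely supported on $Y$, there are infinitely many $t\in A$ with $\tilde r_ty=y$. For such $t$, evaluate at $y$ the relation expressing that $f$ and $r_tfr_t^{-1}$ commute. This gives
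\[\tilde f(x+t)=\tilde r_t\tilde f(x-t).\]
For almost all $t$, both sides lie in $\bfS$, and modulo $\frac12$ they equal $x+t$ and $x$ respectively. This forces $t=0$, a contradiction.

So $\Gamma=LG_1$ preserves $Y$, and its action on $\bfS$ is a realization. This contradicts Proposition \ref{nonreal}.
\end{proof}

\section{Realizations of groups with small supports}\label{small}

\subsection{One-sided continuity}
We say that $g\in\PC^\bw$ is {\bf supported} in $U\subset\bfS$ if it fixes almost all points outside $U$. Consider the following condition on a subgroup $\Gamma\subset\PC^\bw$.
\begin{enumerate}
\item[($*$)] $\Gamma$ contains an irrational rotation $r=r_\alpha$ and, for every $\eps>0$, a nontrivial element of $\IET^+$ supported in an arc of length at most $\eps$.
\end{enumerate}

\begin{prop}\label{side}
Suppose that $\Gamma$ satisfies $(*)$. After conjugation by a finitely supported permutation, any stable realization of $\Gamma$ satisfies
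\[\tilde gx\in\{g(x^-),g(x^+)\}\qquad\text{for all }g\in\Gamma,\ x\in\bfS.\]
\end{prop}

\begin{proof}
Let $F$ be the finite set of $x\in\bfS$ with $\tilde rx\neq x+\alpha$. For $x\in\bfS$, the sequence $\tilde r^{-n}(x+n\alpha)$ is constant for large $n$; let $\varphi(x)\in\Omega$ be its limit. The map $\varphi$ is injective and fixes every point outside $F-\N\alpha$. Its image is the set of non-periodic points of $\tilde r$, because the forward orbit of such a point eventually avoids $F\cup Y$.

For $U\subset\bfS$, let $\Gamma_U$ be the subgroup of elements supported in $U$. Let $U^\sharp$ be the set of points of $\Omega$ whose $\Gamma_U$-orbit contains infinitely many points of $U$. This set increases with $U$, depends only on $U$ modulo finite sets, and satisfies $\tilde g(U^\sharp)=(gU)^\sharp$.

\smallskip
(a) {\it If $U$ and $V$ are disjoint, so are $U^\sharp$ and $V^\sharp$.} Let $\omega\in U^\sharp$ and $k\in\Gamma_V$. Then $\tilde k$ fixes almost all points of $U$, hence some point of the $\Gamma_U$-orbit of $\omega$. As $k$ commutes with $\Gamma_U$, it fixes $\omega$. So the $\Gamma_V$-orbit of $\omega$ is a single point.

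\smallskip
(b) {\it If $U$ is a neighbourhood of $x$, then $\varphi(x)\in U^\sharp$.} Take a small $\eps$ with $[x-\eps,x+\eps]\subset U$, and $h\neq1$ in $\Gamma\cap\IET^+$ supported in an arc $K$ of length at most $\eps$. On some open arc $J\subset K$, the permutation $\tilde h$ is a translation by some $\lambda$ with $0<|\lambda|\le\eps$. Choose a large $n$ with $x+n\alpha\in J$. Then $r^{-n}hr^n$ belongs to $\Gamma_U$ and sends $\varphi(x)$ to
\[\tilde r^{-n}\tilde h(x+n\alpha)=\tilde r^{-n}(x+\lambda+n\alpha)=\varphi(x+\lambda).\]
Using $h^{-1}$, we see that the $\Gamma_U$-orbit of $\varphi(x)$ also contains $\varphi(x-\lambda)$. As $\eps\to0$ we get infinitely many such $\lambda$.

It remains to note that, for almost all $\lambda$, one of the points $x\pm\lambda$ is fixed by $\varphi$. Indeed, otherwise $x+\lambda=p-m\alpha$ and $x-\lambda=p'-m'\alpha$ with $p,p'\in F$ and $m,m'\in\N$. Then $(m+m')\alpha=p+p'-2x$, which leaves finitely many possibilities for $(p,m)$, and hence for $\lambda$.

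\smallskip
(c) {\it We have $\tilde g\varphi(x)\in\varphi(P)$, where $P=\{g(x^-),g(x^+)\}$.} Put $\omega=\tilde g\varphi(x)$. By (b), we have $\omega\in V^\sharp$ for every neighbourhood $V$ of $P$. If $\omega$ were periodic under $\tilde r$, we could choose $m$ with $\tilde r^m\omega=\omega$ and $P\cap r^mP=\emptyset$, and then $V$ disjoint from $r^mV$. This would contradict (a). So $\omega=\varphi(z)$ for some $z\in\bfS$. By (a) and (b), every neighbourhood of $z$ meets every neighbourhood of $P$. Thus $z\in P$.

\smallskip
Finally, we check that $\varphi$ fixes almost all points. Replacing $r$ by $r^{-1}$ gives a map $\psi$ with the same image as $\varphi$. It satisfies (b), and fixes every point outside $F'+\N\alpha$ for some finite set $F'$. By (a) and (b), $\psi(x)=\varphi(z)$ implies $x=z$, so $\psi=\varphi$. Hence $\varphi$ fixes every point outside the finite set $(F-\N\alpha)\cap(F'+\N\alpha)$. Extend $\varphi$ to a finitely supported permutation of $\Omega$. By (c), the action $g\mapsto\varphi^{-1}\tilde g\varphi$ is as required.
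\end{proof}

\subsection{The non-realizability criterion}
The next lemma and its proof are adapted from \cite[Lemma 4.2]{Co}.

\begin{lem}\label{compress}
If $\Gamma$ contains an irrational rotation and a dense group of partial rotations of some arc, then $\Gamma$ satisfies $(*)$.
\end{lem}

\begin{proof}
We may assume that the arc is $[0,\rho]$. Let $0<\eps<\min(\rho,1-\rho)/5$. Choose in $\Gamma$ a partial rotation $w$ of $[0,\rho]$ by some $\theta\in\mathopen]0,\eps\mathclose[$, and rotations $r_\eta,r_\mu$ with $0<\eta<\eps<\mu<2\eps$. The maps $w$ and $w'=r_\eta wr_\eta^{-1}$ differ on $\mathopen]0,\eta\mathclose[$, and agree on $\mathopen]\eta,\rho-\theta\mathclose[$ and on $\mathopen]\rho+\eta,1\mathclose[$. So $c=w^{-1}w'$ is nontrivial and supported in $[0,\eps]\cup[\rho-\eps,\rho+\eps]$.

Conjugating by $r_\mu$, we find in $\Gamma$ a dense group of partial rotations of $[\mu,\rho+\mu]$. They are trivial on $[0,\eps]$, and one of them, say $q$, sends $[\rho-\eps,\rho+\eps]$ into $[2\eps,5\eps]$. Then $qcq^{-1}$ is supported in $[0,5\eps]$.
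\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
If $\Gamma$ is stably realizable, Lemma \ref{compress} gives a stable realization as in Proposition \ref{side}. For a triangular element $t$, the involution $\tilde t$ then permutes three points without fixing any of them, which is impossible.

If $\Lambda$ contains an irrational element, then it is dense. So $\IET^+_\Lambda$ contains a dense group of partial rotations of any proper arc with distinct ends in $\Lambda$. Moreover, $\IET^\pm_\Lambda$ contains the piecewise isometric triple flip determined by any three points of $\Lambda$.
\end{proof}

\subsection{Restricted realizability}

\begin{proof}[Proof of Theorem \ref{two}]
By Lemma \ref{compress}, we may assume that the realization is as in Proposition \ref{side}. If it is neither left- nor right-continuous, there are $g,h\in\Gamma$ and $x,y\in\bfS$ with
\[\tilde gx=g(x^+)\neq g(x^-),\qquad \tilde hy=h(y^-)\neq h(y^+).\]
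In both cases of the theorem, $r_{y-x}\in\Gamma$. Replacing $h$ by $hr_{y-x}$, we may assume that $y=x$. Put $k=hg^{-1}$ and $z=g(x^+)$. Then $\tilde kz=h(x^-)$, which differs from $k(z^+)=h(x^+)$. Hence $k(z^-)=h(x^-)$. Since $h$ and $k$ preserve the orientation, $g=k^{-1}h$ maps a left neighbourhood of $x$ to a left neighbourhood of $z$. So $g(x^-)=z=g(x^+)$, a contradiction.
\end{proof}

\section{Realizability of finitely generated abelian groups}\label{ab}

Let $X=\{x^-,x^+:x\in\bfS\}$ be the set of germs of one-sided neighbourhoods in $\bfS$. The group $\PC^\bw$ acts on $X$. Let $p:X\to\bfS$ be the projection, and let $\tau$ exchange the two points of each fibre. For each $g\in\PC^\bw$ and almost all $\xi\in X$, we have
\begin{equation}\label{germs}
p(g\xi)=gp(\xi),\qquad \tau g\xi=g\tau\xi,\qquad g\xi\neq\tau\xi.
\end{equation}
The last relation holds because $g$ has only finitely many fixed points on an arc where it is continuous and reverses the orientation.

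\begin{proof}[Proof of Theorem \ref{abel}]
Let $A\subset\PC^\bw$ be a finitely generated abelian group. By (\ref{germs}), $\tau$ is $A$-equivariant on almost all $A$-orbits in $X$. Let $W$ be the union of the finitely many other orbits. Then $X\smallsetminus W$ is $\tau$-invariant, and the action on it descends to $\bfS\smallsetminus p(W)$. It remains to realize $A$ on $p(W)$.

Let $W_\infty$ be the union of the infinite orbits in $W$; it is cofinite in $W$. The stabilizers of these orbits span finitely many proper subspaces of $A\otimes\Q$, so some $a\in A$ has no periodic point in $W_\infty$. For $\xi\in W_\infty$, the sequence $a^{-n}\tau a^n\xi$ is eventually constant as $n\to\pm\infty$; call the limits $\tau_\pm\xi$. By (\ref{germs}), $\tau_+$ and $\tau_-$ are $A$-equivariant involutions of $W_\infty$. Neither preserves an $A$-orbit: if $\tau_\pm\xi=g\xi$, then $\tau$ and $g$ agree at infinitely many points $a^n\xi$. They therefore define two perfect matchings of the set of $A$-orbits in $W_\infty$. A union of two perfect matchings is a bipartite graph, so $W_\infty=Z\sqcup Z'$, where $Z$ and $Z'$ are $A$-invariant and are exchanged by both $\tau_+$ and $\tau_-$.

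We have $\tau=\tau_+$ on almost all $\langle a\rangle$-orbits in $W_\infty$. On each of the others, $\tau\xi\in\{\tau_+\xi,\tau_-\xi\}$ for almost all $\xi$. Hence almost all fibres of $p$ in $W$ have one point in $Z$ and one in $Z'$. Let $m$ and $m'$ be the numbers of fibres included in $Z$ and in $Z'$, and suppose by symmetry that $m\le m'$. The map $p:Z\to p(W)$ has $m$ double values, and it misses finitely many points, at least $m'$ in number. Changing it at $m$ points, we obtain an injection with cofinite image. Transport the action on $Z$ by this injection, and let $A$ fix the remaining points of $p(W)$. By (\ref{germs}), this completes the realization.
\end{proof}

\end{document}
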